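\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\ \ $\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf Simple currents and abelian intertwining algebras\\
without finiteness conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

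\noindent{\bf Abstract} We study the conjecture of Dong, Li and Mason that the
$G$-simple currents of a vertex operator algebra sum to an abelian intertwining
algebra. We prove that an ordinary twisted module whose tensor functor is an
equivalence on weak modules automatically satisfies a cofiniteness condition.
Consequently, over any simple vertex operator algebra, a family of such modules
closed under products and inverses sums to an abelian intertwining algebra if and
only if each member can be graded by the characters of the finite abelian group
$G$ of twists. This always holds when $G$ is cyclic. For every noncyclic $G$ we
give a counterexample to the conjecture.

\section{Introduction}

Abelian intertwining algebras were defined in [DL] in order to combine a vertex
operator algebra $V$ and modules with group-like fusion rules into one structure.
The modules in question are the {\em simple currents} of [SY]. Dong, Li and Mason
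[DLM1] defined $G$-simple currents, for a group $G$ of automorphisms, by their
action on weak twisted modules. They conjectured that the sum of the $G$-simple
currents is an abelian intertwining algebra [DLM1, Conjecture 2.13]. Their main
result [DLM1, Theorem 3.21] constructs this algebra for the deformations of $V$ by
commuting semisimple vectors of weight one, where explicit intertwining operators
are available.

Later work dispenses with weight one vectors but assumes finiteness or
associativity instead. The rational $C_2$-cofinite case with group-like fusion is
treated in [EMS] and [Mo]. The constructions of [C] and [CKL] start from
intertwining operators already known to compose well. For untwisted modules over
an arbitrary $V$ this is known when the modules are $C_1$-cofinite [Hu3]. For
twisted modules it is known when $V$ is simple, $C_2$-cofinite and of CFT type
([Mc], [R]; see also [DLXY]).

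In this paper we show that the required finiteness follows from the action on weak
modules. Let $V$ be simple and $G$ finite abelian. Let $\A$ be a family of ordinary
$G$-simple currents, closed under tensor products and inverses, whose twists make
up $G$. We assume one of the following:
\begin{itemize}
\item[(a)] the tensor functors of the members of $\A$ are equivalences of
categories of weak twisted modules;
\item[(b)] $V$ is of CFT type, self-dual and strongly finitely generated.
\end{itemize}
In case (a) nothing is assumed about $V$ beyond simplicity. In case (b) the
functors need only be bijective on irreducible modules, as in [DLM1]. We prove
that $\bigoplus_{J\in\A}J$ is an abelian intertwining algebra exactly when each
$J$ can be graded by the character group $\hat G$ (Theorem \ref{main}). The
condition is automatic for cyclic $G$, in particular in the untwisted case
(Corollary \ref{cyclic}). For every noncyclic $G$ it fails over some lattice
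vertex operator algebra (Theorem \ref{counter}), so the conjecture as stated is
false.

Two restrictions remain. We assume that $\A$ is closed, as is implicit in the
conjecture; we do not prove that products and inverses of simple currents again
act bijectively on all irreducible weak modules. We also assume that the members
of $\A$ are ordinary. In case (a), for $V$ strongly finitely generated of CFT type,
this can be replaced by the necessary condition that $L(0)$ be semisimple
(Corollary \ref{weak}). The explicit construction of [DLM1] also applies to
deformations which do not satisfy our hypotheses.

Section 2 collects facts about twisted intertwining operators, including a version
of Li's module of local fields [Li1]. Section 3 proves the cofiniteness of simple
currents, which is the main new point. The idea of finding weak modules in a full
dual space goes back to Li's proof that regularity implies $C_2$-cofiniteness
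[Li2]. In Section 4 we adapt Huang's differential equations ([Hu1], [Hu3]; see [T]
for twisted modules) to our weaker cofiniteness condition. Section 5 contains the
main theorem and Section 6 the counterexamples.

\section{Simple currents and twisted intertwining operators}

Throughout, $V$ is a simple vertex operator algebra and $G$ is a finite abelian
group of automorphisms of exponent $T$. Then $V=\bigoplus_{\chi\in\hat G}V^\chi$
with all $V^\chi\neq0$ [DM]. The letters $a,b$ denote vectors of $V$ which are
homogeneous for this grading and for $L(0)$.

A {\em module} means a weak $g$-twisted module [DLM1] for some $g\in G$, called
its {\em twist}. The modes $a_n$ of $a\in V^\chi$ are indexed by the $n$ with
$e^{2\pi in}=\chi(g)$, and indices are always understood to lie in the appropriate
coset of $\Z$. We put $a[n]=a_{n+\wt a-1}$; this operator lowers weights by $n$.
The submodule generated by $w$ is spanned by the vectors $a_nw$. In an irreducible
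ordinary module, the {\em level} $|w|\in\frac1T\Z_{\ge0}$ is $\wt w$ minus the
lowest weight. A module $M$ is {\em gradable} if $M=\bigoplus_{\chi\in\hat G}M^\chi$
with $a_nM^{\chi'}\subset M^{\chi\chi'}$ for $a\in V^\chi$. We write $M'$ for the
contragredient module and $M\circ g$ for $M$ with the vertex operators $Y(ga,z)$.

The Jacobi identity for an intertwining operator $\Y$ of type
$\binom{M_3}{M_1\,M_2}$ (see [X], [DLXY]) reads, in components,
\begin{align}
\sum_{j\ge0}\binom pj(-z)^ja_{p+q-j}\Y(u,z)v
&=\sum_{j\ge0}\binom qjz^{q-j}\Y(a_{p+j}u,z)v\nonumber\\
&\quad+\sum_{j\ge0}\binom pj(e^{\pi i}z)^{p-j}\Y(u,z)a_{q+j}v.\label{jac}
\end{align}
The three sums come from expanding $(x-z)^px^q$ at $\infty$, $z$ and $0$, where
$z>0$ and principal branches are used on the upper half plane. As in [DLM1],
intertwining operators contain no logarithms.

Take $p$ or $q$ so large that one sum on the right vanishes, and use descending
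induction on the other index. We obtain the following.

\medskip
\noindent$(*)$ {\it Each of $\Y(a_nu,z)v$ and $\Y(u,z)a_nv$ is obtained from
$\Y(u,z)v$ by applying a lower truncated series of operators. This series depends
only on $a$, on $n$, and on a bound beyond which the modes of $a$ kill $u$ and $v$.}
\medskip

\noindent In particular, if $M_1,M_2$ are irreducible and $\Y\ne0$, then
$\Y(u,z)v\ne0$ whenever $u,v\ne0$.

Let $g_2$ be the twist of $M_2$. Substituting $e^{-\pi i}z$ for $z$ in (\ref{jac})
shows that the {\em transpose}
\begin{equation}\label{transpose}
\Y^t(v,z)u=e^{zL(-1)}\Y(u,e^{-\pi i}z)v
\end{equation}
is an intertwining operator of type $\binom{M_3}{M_2\ \,M_1\circ g_2^{-1}}$. Now
let $J$ be an irreducible module graded by $L(0)$ with weights bounded below. The
adjoint of $Y_J^t$ ([FHL], [Hu2, Section 6]) gives an intertwining operator $\Y_0$
of type $\binom{V'}{J\,J'}$ such that, for homogeneous $u$ and $m$,
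\begin{equation}\label{adj}
\langle\Y_0(u,z)m,b\rangle=\varepsilon\,z^{\wt b-\wt u-\wt m}
\langle m,e^{L(-1)}Y(b,e^{\pi i})e^{L(1)}u\rangle .
\end{equation}
Here $\varepsilon\ne0$ depends only on $\wt u$, $\wt m$ and the $\hat G$-degree of
$b$. We have used $e^{2\pi iL(0)}$ to identify a $g$-twisted module $M$ with
$M\circ g$.

The tensor product $M_1\boxtimes M_2$ is the target of an intertwining operator
which is universal among those into weak twisted modules [DLM1, Definition 2.3].
The definition of simple currents in [DLM1] refers to the tensor functor, and we
make its existence explicit.

\begin{de}
An irreducible module $J$ with twist $g$ is a {\em $G$-simple current} if
$J\boxtimes M$ exists for every module $M$ and, for each $h\in G$, the functor
$J\boxtimes\cdot$ from weak $h$-twisted to weak $gh$-twisted modules induces a
bijection on isomorphism classes of irreducible modules. We call $J$
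{\em invertible} if these functors are equivalences.
\end{de}

Let $Z,N$ be modules with twists $h,gh$. Let $\F(Z,N)$ be the span of the linear
maps $\phi:Z\to z^sN((z^{1/T}))$, $s\in\C$, such that for each $a\in V^\chi$ there
is a $p$ with $e^{2\pi ip}=\chi(g)$ and
\begin{equation}\label{local}
(x-z)^pY(a,x)\phi(z)=e^{\pi ip}(z-x)^p\phi(z)Y(a,x).
\end{equation}
Define $Y(a,y)\phi=y^{-p}\big((x-z)^pY(a,x)\phi(z)\big)|_{x=z+y}$. Let
$a\{p,q\}\phi$ denote the first sum in (\ref{jac}) minus the third, with $\phi(z)$
in place of $\Y(u,z)$. Then (\ref{local}) says that $a\{p,q\}\phi=0$ for all $q$.
The next lemma follows [Li1]; compare [DLXY] and [LS].

\begin{lem}\label{fields}
$\F(Z,N)$ is a weak $g$-twisted module, and for $\phi\in\F(Z,N)$ and all $p,q$,
\begin{equation}\label{eval}
a\{p,q\}\phi=\sum_{j\ge0}\binom qjz^{q-j}a_{p+j}\phi .
\end{equation}
In particular $L(-1)\phi=[L(-1),\phi]$ and $L(0)\phi=[L(0),\phi]-z[L(-1),\phi]$.
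\end{lem}

\pf For large $l,p,p'$ the series
$$P=(x_1-x_2)^l(x_1-z)^p(x_2-z)^{p'}Y(a,x_1)Y(b,x_2)\phi(z)$$
does not depend on the order of the three operators, with expansions as in
(\ref{local}). On each vector it is therefore lower truncated in all variables.
Put $x_2=z+y_2$. Induction on the power of $y_2$ shows that the coefficients of
$Y(b,y_2)\phi$ lie in $\F(Z,N)$, and
$$P|_{x_1=z+y_1,\ x_2=z+y_2}=(y_1-y_2)^ly_1^py_2^{p'}Y(a,y_1)Y(b,y_2)\phi .$$
By symmetry $Y(a,y_1)$ and $Y(b,y_2)$ are mutually local. The substitution
$y_1=y_2+y_0$ corresponds to $x_1=x_2+y_0$. Hence the identity
$$y_0^lY(Y(a,y_0)b,y_2)=\big((y_1-y_2)^lY(a,y_1)Y(b,y_2)\big)|_{y_1=y_2+y_0}$$
on $\F(Z,N)$ follows from the same identity on $N$. Together with locality it gives
the twisted Jacobi identity, by the usual $\delta$-function identity. The latter,
applied to (\ref{local}), also gives (\ref{eval}).\epf

\section{Cofiniteness of simple currents}

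In this section we derive a finiteness property of simple currents by testing the
tensor functor on submodules of infinite products.

Put $k(n)=\max(0,\lceil n\rceil+1)$. A mode $a_n$ is called {\em deep} if
$n+3k(n)<\wt a-1$. An ordinary module $J$ is called {\em cofinite} if the vectors
$a_nw$, with $a_n$ deep and $w\in J$, span a subspace of finite codimension.

A vector $x$ in a product of modules, or in the product of the weight spaces of a
module, is {\em smooth} if for each $a$ we have $a_nx=0$ for large $n$. The smooth
vectors are stable under all modes by the commutator formula, and they form a
module.

\begin{lem}\label{completion}
Let $J$ be a $G$-simple current and $\Y\ne0$ an intertwining operator of type
$\binom N{J\,M}$, where $M,N$ are irreducible and $L(0)$ is semisimple on $J,M,N$.
Fix a homogeneous $u_0\ne0$ in $J$. Let $D$ be the set of smooth vectors
$x=\sum_dx_d\in\prod_dM_d$ for which $\sum_d\Y(u_0,z)x_d$ converges $z$-adically.
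Then $D$ is a module, and every irreducible submodule of $D$ is isomorphic to $M$.
If $J$ is invertible then $D=M$.
\end{lem}

\pf By $(*)$, $D$ is a module and $\Y_D(u,z)x=\sum_d\Y(u,z)x_d$ converges for all
$u\in J$ and $x\in D$. By continuity $\Y_D$ is an intertwining operator. Different
$d$ contribute different weights to the coefficient of a given power of $z$, so
$\Y_D(u_0,z)x\ne0$ for $x\ne0$. Thus an irreducible submodule $S$ satisfies
$J\boxtimes S\cong N\cong J\boxtimes M$, and $S\cong M$.

If $J$ is invertible, the map $J\boxtimes D\to N=J\boxtimes M$ defined by $\Y_D$
comes from a homomorphism $\pi:D\to M$. Then $\Y_D(u_0,z)(x-\pi x)=0$, so
$x=\pi x\in M$.\epf

Let $J$ be an ordinary $G$-simple current, $0<\theta<1$ and $c\ge0$. Set
$$C_{\theta,c}=\operatorname{span}\{a[-n]w\mid w\in J,\ n>\theta\wt a+c\},\qquad
Q_{\theta,c}=J/C_{\theta,c}.$$
The subspace $C_{\theta,c}$ is graded and stable under $L(-1)$. On
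$J^*=\prod_dJ'_d$ the operator $a[n]$ is the transpose of
$(-1)^{\wt a}\sum_j(L(1)^ja)[-n]/j!$. Hence $Q_{\theta,c}^*$ consists of the
vectors of $J^*$ killed by all $a[n]$ with $n>\theta\wt a+c$. In what follows $D$
is the module of Lemma \ref{completion} for $\Y_0$ and a vector $u_0$ of lowest
weight.

\begin{lem}\label{key}
Let $Q=Q_{\theta,c}$.

(1) $L(-1)$ is locally nilpotent on $Q$.

(2) The full dual space $(Q/L(-1)Q)^*$ is contained in $D$.
\end{lem}

\pf (1) Let $(m_k)$ be a homogeneous basis of the graded dual of $Q$. Then
$m=(m_k)$ is a smooth vector of $\prod_kJ'$ and generates a module $P$. The
composites of $\Y_0$ with the projections $P\to J'$ all factor through the
universal intertwining operator into $J\boxtimes P$. The truncation property of
that operator bounds the powers of $z$ in $\Y_0(u,z)m_k$ from below, independently
of $k$. By (\ref{adj}) with $b=\one$, we get
$\langle m_k,e^{L(-1)}e^{L(1)}u\rangle=0$ whenever $\wt m_k$ is large. Since
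$e^{L(1)}$ is bijective, every homogeneous $w\in J$ has $L(-1)^nw\in C_{\theta,c}$
for large $n$.

(2) Let $\lambda=\sum_d\lambda_d$ vanish on $C_{\theta,c}+L(-1)J$. Then $\lambda$
is smooth. By (\ref{adj}), $\langle\Y_0(u_0,z)\lambda_d,b\rangle$ is a multiple of
$$z^{\wt b-2\wt u_0-l}\langle\lambda_d,b[-l]u_0\rangle,\qquad l=d-\wt u_0 .$$
This vanishes unless $\wt b\ge(l-c)/\theta$. As $\theta<1$, the order of
$\Y_0(u_0,z)\lambda_d$ tends to infinity with $l$.\epf

\begin{thm}\label{cofa}
Every invertible ordinary module is cofinite.
\end{thm}

\pf By Lemmas \ref{completion} and \ref{key}(2), the full dual of $Q/L(-1)Q$ lies
in the graded dual $J'$. So $Q/L(-1)Q$ is finite-dimensional, and $Q$ is finitely
generated over $\C[L(-1)]$. By Lemma \ref{key}(1), $\dim Q<\infty$.

Take $\theta=3/4$, and $c\ge1$ such that all weights of $V$ are at least $-c$. Then
$C_{\theta,c}$ is spanned by vectors $a_nw$ with $n<h/4-c-1$, where $h=\wt a$. If
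$n\le-1$ then $k(n)=0$ and $n<h-1$. If $n>-1$ then $n+3k(n)<4n+6<h-1$. So these
modes are deep.\epf

For the rest of this section $V$ is of CFT type and is strongly generated by
homogeneous vectors $a^1,\dots,a^r$ of weights $h_i>0$. For rational $\theta>0$ we
assign to $a[n]$ the {\em degree} $\theta\wt a-n$. The degrees lie in a discrete
subgroup of $\mathbb Q$. Let $M^\theta$ be the space of vectors of a module $M$
killed by all modes of negative degree. We repeatedly use that $[a[m],b[n]]$ is a
combination of modes $b'[m+n]$ with $\wt b'<\wt a+\wt b$.

\begin{lem}\label{gen}
(1) Let $n>\theta\wt b$ and $w\in M$. Then
$b[-n]w\in\sum_i\sum_{k>\theta h_i}a^i[-k]M$, and $b[n]w$ lies in the submodule
generated by the $a^i[k]w$ with $k>\theta h_i$.

(2) A product of modes of negative total degree kills $M^\theta$.
\end{lem}

\pf (1) By (\ref{jac}) for $Y_M$ and induction on $\wt b$, the vector $b[\pm n]w$
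is a combination of vectors $a^{i_1}[\pm n_1]\cdots a^{i_l}[\pm n_l]w$ with
$\sum n_j=n$ and $\sum h_{i_j}\le\wt b$. Some factor has $n_j>\theta h_{i_j}$. Move
it to the left for the sign $-$ and to the right for the sign $+$. The commutators
give monomials with smaller $\sum h_{i_j}$, and we use induction on this sum.

(2) Move a factor of negative degree to the right and use induction on the number
of factors.\epf

\begin{thm}\label{cofb}
If $V$ is strongly finitely generated and of CFT type, every ordinary $G$-simple
current is cofinite.
\end{thm}

\pf By Lemma \ref{gen}(1), $C_{\theta,0}=\sum_i\sum_{k>\theta h_i}a^i[-k]J$. For
$\theta$ close to $1$ the modes occurring here are the $a^i_n$ with $n\le-1$, which
are deep. So it suffices to prove that $\dim Q_{\theta,0}<\infty$ for all rational
$\theta<1$.

The space $C_{\theta,0}$ changes only when $\theta$ reaches one of the numbers
$k/h_i$, and for small $\theta$ it contains all vectors of positive level. If the
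assertion fails, there is therefore a least $\theta$ for which $Q=Q_{\theta,0}$ is
infinite-dimensional. Put $x_i=a^i[-\theta h_i]$ for those $i$ for which this mode
exists. The $x_i$ act on $Q$ and commute there with each other and with $L(-1)$.
By minimality $Q/\sum x_iQ$ is finite-dimensional, so $Q$ is a finitely generated
graded module over the polynomial ring in the $x_i$.

By Lemma \ref{key}(1), $L(-1)$ is then nilpotent on $Q$. Hence $Q/L(-1)Q$ is
infinite-dimensional, and its support contains a point $\xi\ne0$. Thus the
finite-dimensional space
$$E=\Big(Q\Big/\sum_i(x_i-\xi_i)Q\Big)^*$$
contains a vector $\lambda\ne0$ vanishing on $L(-1)Q$. By Lemma \ref{key}(2),
$\lambda$ generates a submodule $W$ of $D$. Note that $E$ is the common kernel in
$J^*$ of the modes of negative degree and the operators
$y_i=a^i[\theta h_i]-(-1)^{h_i}\xi_i$.

Let $W_j$ be spanned by the products of modes of total degree at most $j$ applied
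to $\lambda$. By Lemma \ref{gen}(2), $W_j=0$ for $j<0$. The modes of negative
degree and the $y_i$ lower this filtration strictly. If $X$ is a nonzero submodule
of $W$ and $j$ is minimal with $X\cap W_j\neq0$, it follows that
$X\cap W_j\subset E$. Choose $X\ne0$ with $\dim(X\cap E)$ minimal. Then $X\cap E$
generates an irreducible submodule $S$ of $D$. On $S$ some weight-lowering mode
has a nonzero eigenvalue, so $S\not\cong J'$. This contradicts Lemma
\ref{completion}.\epf

\begin{prop}\label{graded}
Let $V$ be strongly finitely generated and of CFT type. Let $J,\bar J$ be
invertible modules on which $L(0)$ is semisimple, with $\bar J\boxtimes J\cong V$.
Then $J$ is ordinary.
\end{prop}

\pf By Lemma \ref{gen}(1), $J^\theta\ne0$ for some large $\theta$. Suppose that
$J^\theta$ contains nonzero vectors $m_k$ of distinct weights tending to $-\infty$.
Since the weights of $V$ are bounded below, $\sum_k m_k$ lies in the module of
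Lemma \ref{completion} for the operator of type $\binom V{\bar J\,J}$. This
contradicts that lemma. So the weights of $J^\theta$ are bounded below.

As $J^\theta$ generates $J$, Lemma \ref{gen}(2) shows that any nonzero homogeneous
vector can be carried to a nonzero vector of $J^\theta$ by modes of negative
degree. These modes lower weights, so the weights of $J$ are bounded below.

Write $V'=J\boxtimes M$ with $M$ irreducible. Since $J$ is invertible, $\Y_0$
factors through a homomorphism $J'\to M$. It is injective by (\ref{adj}) with
$b=\one$. So $J'=\bigoplus_dJ_d^*$ has countable dimension, and each $J_d$ is
finite-dimensional.\epf

\section{Four-point functions}

In this section $J_1,J_2,J_3,N$ are irreducible ordinary modules, the $J_k$ are
cofinite, and the twist of $N$ is the product of the other three twists. We study
their correlation functions as the first two points collide.

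Put $(z_1,z_2,z_3)=(1+t,1,0)$ and $R=\C[t^{\pm1/T},(1+t)^{\pm1/T}]$. Let $\cO$ be
the ring of convergent power series in $t^{1/T}$, and $K=\cO[t^{-1}]$. For $a\in V$
let $f=\prod_k(x-z_k)^{n_k}$, where $n_k$ indexes a mode of $a$ on $J_k$. Branches
are fixed by taking $t>0$ and $x$ in the upper half plane. Set
$a(f)_k=\Res_yf(z_k+y)Y_{J_k}(a,y)$. Let $a(f)_\infty$ be the transpose of
$\Res_xf(x)Y_N(a,x)$, with $f$ expanded at infinity.

Let $\M$ be the quotient of $R\otimes N'\otimes J_1\otimes J_2\otimes J_3$ by the
images of all the operators $a(f)=a(f)_\infty-\sum_ka(f)_k$. The operator
$\nabla=d/dt+L(-1)_{J_1}$ satisfies $[\nabla,a(f)]=a(\partial f/\partial z_1)$, so
it is a connection on $\M$. A {\em solution} is an $R$-linear map $\Phi$ from $\M$
to multivalued holomorphic functions on $\C\setminus\{0,-1\}$, or to $t^sK$, with
$\Phi\circ\nabla=\frac d{dt}\circ\Phi$.

For homogeneous vectors write
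$[w',u,v,w]=t^{|u|+|v|}\,w'\otimes u\otimes v\otimes w$. Put $n=n_1+n_2+n_3$ and
$e=\wt a-1-n_1-n_2$. Expanding $f$, the defining relations become
\begin{align}
&\sum_{j\ge0}\gamma_{1j}[w',a_{n_1+j}u,v,w]
+\sum_{j\ge0}\gamma_{2j}[w',u,a_{n_2+j}v,w]
+t^e\sum_{j\ge0}\gamma_{3j}[w',u,v,a_{n_3+j}w]\nonumber\\
&\qquad=t^e\sum_{j\ge0}\gamma_{\infty j}[a_{n-j}^*w',u,v,w],\label{ward}
\end{align}
where $*$ denotes the transpose. The coefficients $\gamma_{kj}$ lie in $R\cap\cO$,
and each $\gamma_{k0}$ is a unit of both rings.

Call an $R$-linear map $\Phi:\M\to t^sK$ {\em bounded} if the orders at $t=0$ of
all $t^{-s}\Phi[w',u,v,w]$ have a common lower bound.

\begin{lem}\label{ode}
(1) $\M$ is a finitely generated projective $R$-module, and $\nabla$ has a regular
singularity at $t=0$.

(2) Let $\Phi:\M\to t^sK$ be $R$-linear. If
$t\frac d{dt}\circ\Phi-\Phi\circ t\nabla$ is bounded, then so is $\Phi$.
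\end{lem}

\pf (1) As $N$ is irreducible, a vector of positive level in $N'$ is a sum of
vectors $a_n^*w'$ with $w'$ of smaller level. Apply (\ref{ward}) with $n_1,n_2$ so
large that the first two sums vanish. By induction on the level, each
$[w',u,v,w]$ is an $(R\cap\cO)$-combination of symbols with the same $u,v$ and with
$|w'|=0$. From now on $|w'|=0$.

Let $a_m$ be deep and $k=k(m)$, so that $k-1\ge m$. To remove $a_m$ from $J_1$,
choose
$$n_1=m,\qquad n_2\in(k-1,k],\qquad n_3\in(2k-1,2k].$$
For $J_2$, exchange $n_1$ and $n_2$. In both cases
\begin{equation}\label{ineq}
e>0,\qquad n_3>n_1+n_2 .
\end{equation}
For $J_3$, choose $n_3=m$, $n_2\in(k-1,k]$ and $n_1+n_2\in(2k-1,2k]$; then
$n_3<n_1+n_2$.

In all three cases $n\le m+3k<\wt a-1$, so the right side of (\ref{ward}) vanishes.
Also the other two exponents exceed $m$. Thus (\ref{ward}) expresses the symbol
containing $a_m$ through symbols of smaller total level. By cofiniteness $\M$ is
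finitely generated. It is projective because it carries a connection.

Now put $\{w',u,v,w\}=t^{|w|}[w',u,v,w]$. In terms of these symbols, $t^e\gamma_{3j}$
is replaced in (\ref{ward}) by $t^{n_3-n_1-n_2+j}\gamma_{3j}$. By the inequalities
just noted, all three reductions have coefficients in $\cO$. So these symbols span
a finitely generated $\cO$-lattice in $K\otimes_R\M$. It is stable under $t\nabla$,
since
$$t\nabla\{w',u,v,w\}=(|u|+|v|+|w|)\{w',u,v,w\}+\{w',L(-1)u,v,w\}.$$

(2) By the first reduction we may again take $|w'|=0$. Let $\mu(w',w)$ be the
infimum over $u,v$ of the order of $t^{-s}\Phi[w',u,v,w]$. Since the lattice is
finitely generated, $\mu(w',w)+|w|\in\frac1T\Z\cup\{\infty\}$ is bounded below.

Let $E$ be the space of bilinear forms $\psi$ on $J_1\times J_2$ with
$$\sum_j\gamma_{1j}(0)\psi(a_{n_1+j}u,v)+\sum_j\gamma_{2j}(0)\psi(u,a_{n_2+j}v)=0$$
for all the exponents chosen above for $J_1$ and $J_2$. By cofiniteness
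$\dim E<\infty$. Nonzero forms satisfying
\begin{equation}\label{eigen}
\psi(L(-1)u,v)+(|u|+|v|)\psi(u,v)=(s+\mu)\psi(u,v)
\end{equation}
for different $\mu$ are linearly independent. So only finitely many
$\mu\in\frac1T\Z$ occur for forms in $E$. Choose $\mu_0$ below all of them and below
the bound in the hypothesis.

Suppose that $\mu=\mu(w',w)<\mu_0$ for some pair, and choose such a pair with
$\mu+|w|$ minimal. Let $\psi(u,v)$ be the coefficient of $t^{s+\mu}$ in
$\Phi[w',u,v,w]$. Then $\psi\ne0$, and $\psi$ satisfies (\ref{eigen}). For
$\tilde w=a_{n_3+j}w$, (\ref{ineq}) gives $e>0$ and $|\tilde w|<|w|+e$. Minimality
therefore forces $e+\mu(w',\tilde w)>\mu$. So the third sum in (\ref{ward}) does
not contribute to $t^{s+\mu}$, and $\psi\in E$. This contradicts the choice of
$\mu_0$.\epf

For bounded $\Phi$, define a lower truncated series $\Y_\Phi(u,z_0)v$, whose
coefficients are maps $\phi(z):J_3\to N\{z\}$, by
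\begin{equation}\label{two}
\langle w',(\Y_\Phi(u,z_0)v)(z)w\rangle
=z^{\wt w'-\wt u-\wt v-\wt w}\,\Phi(w'\otimes u\otimes v\otimes w)|_{t=z_0/z}.
\end{equation}

\begin{lem}\label{factor}
(1) $\Y_\Phi$ has coefficients in $\F(J_3,N)$ and satisfies (\ref{jac}).

(2) Suppose that $J_1\boxtimes J_2$ exists, with universal operator $\Y$. Then every
solution with values in $t^sK$ has the form $\langle w',\I(\Y(u,t)v,1)w\rangle$ for
an intertwining operator $\I$ of type $\binom N{J_1\boxtimes J_2\ \,J_3}$.
\end{lem}

\pf (1) Let $S(p,q)$ be the right side of (\ref{jac}) for $\Y_\Phi(u,z_0)v$. The
relations of $\M$ are homogeneous in $z_0,z$. Expand $(x-z-z_0)^{n_1}$ in powers of
$z_0$ in the terms at $0$ and $\infty$, and expand $x^{n_3}$ in powers of $x-z$ in
the other two terms. This gives
$$\sum_{j\ge0}\binom{n_1}j(-z_0)^j\,a\{n_1+n_2-j,n_3\}\,\Y_\Phi(u,z_0)v
=\sum_{j\ge0}\binom{n_3}jz^{n_3-j}S(n_1,n_2+j).$$
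For large $n_1,n_2$ the right side vanishes for all $n_3$. By induction on the power
of $z_0$, every coefficient of $\Y_\Phi(u,z_0)v$ satisfies (\ref{local}).

Now apply (\ref{eval}). If $\delta(p,q)$ is the difference of the two sides of
(\ref{jac}), we get $\sum_j\binom{n_3}jz^{n_3-j}\delta(n_1,n_2+j)=0$. The coefficient
of a fixed power of $z_0$ in $\delta(n_1,q)$ vanishes for large $q$. By descending
induction it vanishes for all $q$.

(2) A solution $\Phi$ is bounded by Lemma \ref{ode}(2), and $\Y_\Phi$ has the
$L(-1)$-derivative property. So $\Y_\Phi=\iota\circ\Y$ for a homomorphism
$\iota:J_1\boxtimes J_2\to\F(J_3,N)$. By (\ref{eval}), $\I(m,z)=\iota(m)(z)$
satisfies (\ref{jac}). If $\phi=\iota(u_nv)$ has weight $d$, then (\ref{two}) gives
$[L(0),\phi]=z\phi'+d\phi$. As $L(0)\phi=d\phi$, Lemma \ref{fields} yields
$L(-1)\phi=\phi'$.\epf

\section{Abelian intertwining algebras}

We first recall the definition from [DL, Chapter 12]. Let $A$ be an abelian group
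with a normalized abelian $3$-cocycle $(F,\Omega)$. Define the bilinear form
$\eta:A\times A\to\C/\Z$ and the function $B$ by
$$e^{2\pi i\eta(\alpha,\beta)}=\Omega(\alpha,\beta)\Omega(\beta,\alpha),\qquad
B(\alpha,\beta,\gamma)=F(\alpha,\beta,\gamma)\Omega(\alpha,\beta)
F(\beta,\alpha,\gamma)^{-1}.$$
An abelian intertwining algebra is a space $U=\bigoplus_{\alpha\in A}U^\alpha$, also
graded by $L(0)$, with vertex operators
$Y(u,z)v\in z^{-\eta(\alpha,\beta)}U^{\alpha+\beta}((z))$ for $u\in U^\alpha$,
$v\in U^\beta$. They satisfy the usual vacuum and Virasoro axioms and a generalized
Jacobi identity, which amounts to the following. If $z^rY(u,z)v\in U[[z]]$ with
$r\in\eta(\alpha,\beta)$, and $w\in U^\gamma$, then there is a series
$P\in z_1^{s_1}z_2^{s_2}U[[z_1,z_2]]$, for some $s_1,s_2\in\C$, with
\begin{align}
P(z_1,z_2)&=(z_1-z_2)^rY(u,z_1)Y(v,z_2)w\nonumber\\
&=B(\alpha,\beta,\gamma)e^{-\pi ir}(z_2-z_1)^rY(v,z_2)Y(u,z_1)w,\label{comm}\\
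P(z_2+z_0,z_2)&=F(\alpha,\beta,\gamma)\,z_0^rY(Y(u,z_0)v,z_2)w.\label{assoc}
\end{align}
In [DL] all weights and exponents are rational with bounded denominators. We
allow complex ones when $A$ is infinite.

A {\em closed family} is a set $\A$ of pairwise nonisomorphic $G$-simple currents
containing $V$, such that each $J_1\boxtimes J_2$ is isomorphic to a member $J_1J_2$
and each $J$ has a member $\bar J$ with $\bar JJ=V$. Neither associativity nor
commutativity is assumed. The twists of the members form a subgroup, and we replace
$G$ by it.

An abelian intertwining algebra structure on $U=\bigoplus_{J\in\A}J$ is
{\em compatible} if it has the vacuum and Virasoro vectors of $V$, each $J$ is an
$A$-graded subspace, and $Y$ is a nonzero multiple of $Y_J$ on each
$(V\cap U^\alpha)\otimes(J\cap U^\beta)$.

\begin{thm}\label{main}
Let $\A$ be a closed family of ordinary $G$-simple currents of a simple vertex
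operator algebra $V$. Assume that either

(a) all members of $\A$ are invertible, or

(b) $V$ is of CFT type, self-dual and strongly finitely generated.

\noindent Then $U=\bigoplus_{J\in\A}J$ has a compatible structure of abelian
intertwining algebra if and only if every member of $\A$ is gradable. In that case
$\A$ is an abelian group. One can take for $A$ an extension of $\A$ by $\hat G$, and
for $Y$ the sum of the universal intertwining operators.
\end{thm}

We first prove necessity, which holds for any closed family. Let
$u\in V\cap U^\alpha$ and $0\ne w\in J\cap U^\beta$. Then
$Y_J(u,z)w\in z^{-\eta(\alpha,\beta)}J((z))$. Every nonzero $\hat G$-component of $u$
contributes a nonzero series, so the twist of $J$ acts on $u$ by
$e^{2\pi i\eta(\alpha,\beta)}$. Let $A_V$ be the subgroup generated by the degrees
occurring in $V$. By bilinearity we obtain a homomorphism $A_V\to\hat G$ which
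induces the $\hat G$-grading of $V$. The degrees occurring in an irreducible $J$ lie
in one coset of $A_V$, so $J$ is gradable.

Conversely, fix gradings on the members of $\A$, with the given one on $V$. All
members are cofinite by Theorems \ref{cofa} and \ref{cofb}. Define $Y$ on
$J_1\otimes J_2$ to be a universal intertwining operator into $J_1J_2$, normalized
so that $Y(\one,z)=1$ and $Y(u,z)\one=e^{zL(-1)}u$. It is unique up to a scalar. Its
components of fixed $\hat G$-degree are again intertwining operators, so it is
homogeneous.

Put $A=\A\times\hat G$ and $U^{(J,\chi)}=J^\chi$. Each $U^\alpha$ is nonzero and has
weights in one coset $h_\alpha+\Z$. From now on, homogeneous vectors are taken in
some $U^\alpha$. Define $\alpha+\beta$ by
$Y(U^\alpha,z)U^\beta\subset U^{\alpha+\beta}\{z\}$. The grading identifies
$J\circ g$ with $J$ by a map which is scalar on each $J^\chi$. Hence
(\ref{transpose}) shows that $J_1J_2=J_2J_1$, that $\alpha+\beta=\beta+\alpha$, and
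that
\begin{equation}\label{skew}
Y(u,z)v=\Omega(\alpha,\beta)e^{zL(-1)}Y(v,e^{\pi i}z)u
\qquad(u\in U^\alpha,\ v\in U^\beta)
\end{equation}
for nonzero constants $\Omega(\alpha,\beta)$.

For $N=J_1(J_2J_3)$, consider the product $\langle w',Y(u,z_1)Y(v,1)w\rangle$. By two
applications of (\ref{jac}), it is a nonzero formal solution of $\M$ at
$z_1=1+t=\infty$. Call the triple $(J_1,J_2,J_3)$ {\em associative} if
$N=(J_1J_2)J_3$ and the product converges for $|z_1|>1$ to a solution which equals
$$F\,\langle w',Y(Y(u,t)v,1)w\rangle$$
for small $t>0$, with a constant $F\neq0$. We write $F(\alpha,\beta,\gamma)$ for this
constant when $\alpha,\beta,\gamma$ lie over $J_1,J_2,J_3$. By homogeneity the same
equality holds with a general $z_2$ in place of $1$.

\begin{lem}\label{jacobi}
If $(J_1,J_2,J_3)$ and $(J_2,J_1,J_3)$ are associative, then (\ref{comm}) and
(\ref{assoc}) hold for homogeneous $u\in J_1$, $v\in J_2$, $w\in J_3$.
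\end{lem}

\pf Let $p(z_1,z_2)=(z_1-z_2)^r\langle w',Y(u,z_1)Y(v,z_2)w\rangle$. By associativity
$p$ is holomorphic across $z_1=z_2>0$, with the Taylor series prescribed by
(\ref{assoc}). By (\ref{skew}),
$$Y(Y(u,z_0)v,z_2)=\Omega(\alpha,\beta)\,Y(Y(v,e^{\pi i}z_0)u,z_2+z_0).$$
Associativity of the second triple therefore shows that, for $z_2>z_1>0$, the
function $p$ is the matrix coefficient of the last expression in (\ref{comm}).

At infinity $p(z_1,1)\in z_1^s\C((z_1^{-1}))$ for some $s$. So $z_1^{-s}p(z_1,1)$ has
trivial monodromy around $1$ and $\infty$, and is single-valued and holomorphic on
$\C^\times$. By (\ref{comm}) it has at most a pole at $0$, of order bounded in terms
of $u$ and $w$ only. It is thus a Laurent polynomial, and the series $P$ exists.\epf

\begin{lem}\label{special}
If $\bar JJ=V$, then $(\bar J,J,Z)$ is associative for every $Z\in\A$.
\end{lem}

\pf Take $N=\bar J(JZ)$. The product shows that $\M\ne0$. By Lemma \ref{ode}(1)
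there is a nonzero solution with values in some $t^sK$. By Lemma \ref{factor}(2),
$N=Z$ and every such solution is a multiple of
$$\Phi_0=\langle w',Y(Y(\bar u,t)u,1)w\rangle .$$

Suppose that $\M$ has rank greater than one. The monodromy around $t^{1/T}=0$ has
only one eigenline, so there is a solution $\Phi_1+\Phi_0\log t$ with
$\Phi_1:\M\to t^sK$. By Lemma \ref{ode}(2), $\Phi_1$ is bounded. Embed $V$ in
$\F=\F(Z,Z)$ by $b\mapsto Y_Z(b,z)$. Then $\Y_1=\Y_{\Phi_1}$ satisfies (\ref{jac})
and
\begin{equation}\label{log}
\Y_1(L(-1)\bar u,z_0)u=\frac d{dz_0}\Y_1(\bar u,z_0)u+z_0^{-1}Y(\bar u,z_0)u .
\end{equation}
So $\Y_1$ induces an intertwining operator into $\F/V$, which factors through
$\bar J\boxtimes J=V$.

Write $\one$ as a sum of terms $\bar u_nu$ of weight zero, and let $\phi\in\F$ be
the same sum formed with $\Y_1$. Then $\phi+V$ is the image of $\one$ under a
homomorphism $V\to\F/V$, so $L(\pm1)\phi\in V$. From (\ref{log}) and (\ref{jac}) for
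$a=\omega$ we get $L(0)\phi=\one$.

In case (b) this is impossible. Indeed
$2\cdot\one=[L(1),L(-1)]\phi\in L(1)V+L(-1)V$, whereas $L(1)V_1=0$ and $V_{-1}=0$.

In case (a) put $b=L(-1)\phi\in V$. By (\ref{two}), $[L(0),\phi]=z\phi'$. So Lemma
\ref{fields} gives $Y_Z(b,z)=\phi'(z)-z^{-1}$, and $b_0=-1$ on $Z$. On the other
hand, let $\I$ be the transpose of the universal operator into $Z\boxtimes\F$. Since
$Z\boxtimes\cdot$ is faithful, the restriction of $\I$ to $V$ is nonzero. It
therefore equals $\iota\circ Y_Z$ with $\iota$ injective. Then
$\iota Y_Z(b,z)=\frac d{dz}\I(\phi,z)$ has no residue, so $b_0=0$ on $Z$. This is
again a contradiction.

Thus $\M$ has rank one. A nonzero coefficient of the product then satisfies an
equation $y'=qy$ with $q$ in the fraction field of $R$. Its form as a series forces
$q=O(z_1^{-1})$ at infinity. So the product converges and is a nonzero multiple of
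$\Phi_0$.\epf

\begin{lem}\label{general}
Every triple $(J_1,J_2,J_3)$ is associative.
\end{lem}

\pf Fix nonzero homogeneous vectors $\bar u\in\bar J_1$, $u\in J_1$, $v\in J_2$ and
$w\in J_3$. Write $z_0^rY(\bar u,z_0)u=\sum_{k\ge0}b^kz_0^k$. The $b^k$ lie in one
$V^\chi$, and $\wt b^k-k$ is constant. By Lemmas \ref{jacobi} and \ref{special},
for each homogeneous $y\in U$ there is a lower truncated series $P_y$ with
$$P_y(x+z_0,x)=\sum_kz_0^kY(b^k,x)y .$$
Say $P_w\in z_1^{s_1}z_2^{s_2}U[[z_1,z_2]]$ and
$P_v\in z_1^{r_1}z_2^{r_2}U[[z_1,z_2]]$, and put
$$\rho(z_1,z_2)=z_1^{s_1}z_2^{s_2}(z_1-1)^{r_1}(z_2-1)^{r_2}.$$

For $w'\in(J_2J_3)'$ let $\varphi_k(x)=\langle w',Y(b^k,x)Y(v,1)w\rangle$. By
(\ref{jac}), $\varphi_k$ is a polynomial times powers of $x$ and $x-1$. Its
expansions at $0$ and $1$ are $\langle w',Y(v,1)Y(b^k,x)w\rangle$ and
$\langle w',Y(Y(b^k,x-1)v,1)w\rangle$. Define functions $\psi_k$ of the same kind by
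$$\sum_k\psi_k(x)z_0^k=\rho(x+z_0,x)^{-1}\sum_k\varphi_k(x)z_0^k .$$
By the choice of $\rho$, the expansions of $\psi_k$ at $0$ and $1$ are power series.
So $\psi_k$ is a polynomial. Since the weights of $J_2J_3$ are bounded below,
$\varphi_k$ and $\psi_k$ are $O(|x|^{C-k})$ at infinity, with $C$ independent of $k$.
Hence $\sum_k\psi_k(x)z_0^k=\Psi(x+z_0,x)$ for a polynomial $\Psi$.

Comparing homogeneous components of the expansions at infinity gives
$\sum_n\langle w',P_{v_nw}\rangle=\rho\Psi$. By (\ref{comm}) and (\ref{assoc}) for
$(\bar J_1,J_1,J_2J_3)$,
$$\langle w',Y(\bar u,z_1)Y(u,z_2)Y(v,1)w\rangle
=F\,(z_1-z_2)^{-r}\rho(z_1,z_2)\Psi(z_1,z_2).$$
The coefficient of any power of $z_1$ on the right lies in
$z_2^{s_2}(z_2-1)^{r_2}\C[z_2]$. As $Y(\bar u,z_1)$ is injective on $N=J_1(J_2J_3)$,
the vectors $\bar u_n^*w'$ span $N'$.

So the product for $(J_1,J_2,J_3)$ converges to a solution whose values are finite
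sums of elements of spaces $t^sK$. Its parts for the different classes of $s$ modulo
$\frac1T\Z$ are solutions. By Lemma \ref{factor}(2) and the universal property,
$N=(J_1J_2)J_3$ and the product is a nonzero multiple of the iterate.\epf

\noindent{\bf Proof of Theorem \ref{main}.} By Lemmas \ref{jacobi} and
\ref{general}, (\ref{comm}) and (\ref{assoc}) hold on $U$. Since products of nonzero
vectors are nonzero, addition on $A$ is associative. It follows that $\A$ and $A$
are abelian groups, and that $A\to\A$ has kernel $\hat G$. Inserting $\one$ shows
that $F$ and $\Omega$ are normalized. Applying (\ref{skew}) twice shows that the
exponents of $Y(u,z)v$ lie in $-\eta(\alpha,\beta)$.

The cocycle identities follow by the standard argument (cf.\ [C]). By (\ref{comm}),
a nonzero matrix coefficient of $Y(u_1,z_1)Y(u_2,z_2)Y(u_3,z_3)u_4$ is a polynomial
times powers of the $z_i$ and the $z_i-z_j$. Apply (\ref{assoc}) coefficientwise.
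Each of the five bracketings is then an expansion of a multiple of this one function
on $z_1>z_2>z_3>0$, and adjacent multiples differ by the corresponding value of $F$.
Hence
$$F(\alpha,\beta,\gamma)F(\alpha,\beta+\gamma,\delta)F(\beta,\gamma,\delta)
=F(\alpha+\beta,\gamma,\delta)F(\alpha,\beta,\gamma+\delta).$$

Now take $u_4=\one$, so that the function is singular only along $z_i=z_j$. By
(\ref{skew}), a clockwise half turn exchanges two bracketed factors and contributes
$\Omega$. Moving one point past the other two together is homotopic to moving it past
them one at a time. This gives
\begin{align*}
\Omega(\alpha,\beta+\gamma)&=F(\alpha,\beta,\gamma)\Omega(\alpha,\beta)
F(\beta,\alpha,\gamma)^{-1}\Omega(\alpha,\gamma)F(\beta,\gamma,\alpha),\\
\Omega(\alpha+\beta,\gamma)&=F(\alpha,\beta,\gamma)^{-1}\Omega(\beta,\gamma)
F(\alpha,\gamma,\beta)\Omega(\alpha,\gamma)F(\gamma,\alpha,\beta)^{-1}.
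\end{align*}
So $(F,\Omega)$ is an abelian $3$-cocycle. The vacuum and Virasoro axioms hold by
construction. Finally
$h_{n\alpha}\equiv nh_\alpha-\binom n2\eta(\alpha,\alpha)$ modulo $\Z$. If $\A$ is
finite, all weights and exponents are therefore rational with bounded
denominators.\epf

\begin{coro}\label{cyclic}
Under the hypotheses of Theorem \ref{main}, if $G$ is cyclic then
$\bigoplus_{J\in\A}J$ is an abelian intertwining algebra.
\end{coro}

\pf Choose $X\in\A$ whose twist $g$ generates $G$, and let $M$ be an irreducible weak
untwisted module. Transposing the universal operator twice gives a nonzero operator
of type $\binom{X\boxtimes M}{X\ \,M\circ g^{-1}}$. Since $X\boxtimes\cdot$ is
injective on irreducible modules, $M\circ g\cong M$. Also $X\circ g\cong X$.

Every $J\in\A$ arises from some such $M$ by repeatedly applying $X\boxtimes\cdot$, so
$J\circ g\cong J$. Thus there is an operator $\tau$ on $J$ with
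$\tau Y(a,z)\tau^{-1}=Y(ga,z)$. By Schur's lemma we may rescale it so that
$\tau^T=1$. Its eigenspaces grade $J$.\epf

Combining Theorem \ref{main} with Proposition \ref{graded}, we obtain a criterion for
weak modules.

\begin{coro}\label{weak}
Let $V$ be strongly finitely generated and of CFT type, and let $\A$ be any closed
family of invertible weak twisted modules. Then $\bigoplus_{J\in\A}J$ has a
compatible structure of abelian intertwining algebra if and only if every member is
gradable and has semisimple $L(0)$.
\end{coro}

\section{Applications to lattice vertex operator algebras}

We now show that Corollary \ref{cyclic} holds for no other finite abelian group. The
obstruction is a projective action of $G$ on a module. Such actions are familiar
from twisted quantum doubles of abelian groups (cf.\ [MN]).

\begin{thm}\label{counter}
Every noncyclic finite abelian group $G$ acts faithfully on a lattice vertex operator
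algebra $V$ with the following properties. The $G$-simple currents of $V$ are ordinary
and invertible, and they form a finite closed family. Their sum has no compatible
structure of abelian intertwining algebra.
\end{thm}

\pf Choose a prime $p$ and a surjection $G\to(\Z/p\Z)^2$. Embed $(\Z/p\Z)^2$ in
$PGL_p(\C)$ by a diagonal matrix $\sigma_1$ and a cyclic permutation matrix $\sigma_2$
with $\sigma_1\sigma_2=e^{2\pi i/p}\sigma_2\sigma_1$. Let
$V=V_{A_{p-1}}\otimes V_{E_8}^{\otimes l}$ with $l$ large. Let $G$ act on the first
factor through $PGL_p(\C)$, and faithfully through a torus on the second.

The algebra $V$ is regular [DLM2], self-dual and of CFT type. It has $p$ irreducible
modules, with fusion group $\Z/p\Z$. Each $g\in G$ is $e^{2\pi i\alpha(0)}$ for a
semisimple $\alpha\in V_1$. So the operator $\Delta(\pm\alpha,z)$ of
[DLM1, Section 2] identifies weak modules with weak $g$-twisted modules. Hence the
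latter are completely reducible, with $p$ irreducible ones, all ordinary.

By [DLXY, Section 3], for such a $V$ and a finite abelian $G$, the ordinary twisted
modules have tensor products in the sense of Section 2, and with these they form a
$G$-graded fusion category. All components of the grading have the same
Frobenius--Perron dimension [ENO, Proposition 8.20], which here is $p$. As each
component has $p$ simple objects, all of them have dimension one and are invertible.
Tensor products commute with direct sums, so all irreducible twisted modules are
invertible $G$-simple currents.

Let $J$ be the untwisted module with lowest weight space $\C^p$. A grading of $J$
would give commuting operators on $\C^p$ which induce the same automorphisms of
$\mathfrak{sl}_p$ as $\sigma_1$ and $\sigma_2$. These operators would be scalar
multiples of $\sigma_1$ and $\sigma_2$, which do not commute. So $J$ is not gradable,
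and Theorem \ref{main} applies.\epf

The smallest example is $V_{A_1}$ with the Klein four group in $PGL_2(\C)$, where one
may take $l=0$.

\begin{thebibliography}{DLXY}
\bibitem[C]{C} S. Carnahan, Building vertex algebras from parts, arXiv:1408.5215.
\bibitem[CKL]{CKL} T. Creutzig, S. Kanade and A. Linshaw, Simple current extensions
beyond semi-simplicity, {\it Commun. Contemp. Math.} {\bf 22} (2020).
\bibitem[DL]{DL} C. Dong and J. Lepowsky, {\it Generalized Vertex Algebras and
Relative Vertex Operators}, Progress in Math. {\bf 112}, Birkh\"auser, 1993.
\bibitem[DLM1]{DLM1} C. Dong, H. Li and G. Mason, Simple currents and extensions of
vertex operator algebras, arXiv:q-alg/9504008.
\bibitem[DLM2]{DLM2} C. Dong, H. Li and G. Mason, Regularity of rational vertex
operator algebras, {\it Adv. Math.} {\bf 132} (1997).
\bibitem[DLXY]{DLXY} C. Dong, H. Li, F. Xu and N. Yu, Fusion products of twisted
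modules in permutation orbifolds, arXiv:1907.00094.
\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory, {\it Duke Math. J.}
{\bf 86} (1997).
\bibitem[EMS]{EMS} J. van Ekeren, S. M\"oller and N. Scheithauer, Construction and
classification of holomorphic vertex operator algebras, {\it J. Reine Angew. Math.}
{\bf 759} (2020).
\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, On fusion categories,
{\it Ann. of Math.} {\bf 162} (2005).
\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches
to vertex operator algebras and modules, {\it Mem. Amer. Math. Soc.} {\bf 104} (1993).
\bibitem[Hu1]{Hu1} Y.-Z. Huang, Differential equations and intertwining operators,
{\it Commun. Contemp. Math.} {\bf 7} (2005).
\bibitem[Hu2]{Hu2} Y.-Z. Huang, Intertwining operators among twisted modules
associated to not-necessarily-commuting automorphisms, arXiv:1702.05845.
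\bibitem[Hu3]{Hu3} Y.-Z. Huang, $C_1$-cofiniteness and vertex tensor categories,
arXiv:2509.20737.
\bibitem[Li1]{Li1} H. Li, An analogue of the Hom functor and a generalized nuclear
democracy theorem, {\it Duke Math. J.} {\bf 93} (1998).
\bibitem[Li2]{Li2} H. Li, Some finiteness properties of regular vertex operator
algebras, {\it J. Algebra} {\bf 212} (1999).
\bibitem[LS]{LS} H. Li and J. Sun, Twisted regular representations of vertex operator
algebras, arXiv:2206.03455.
\bibitem[MN]{MN} G. Mason and S.-H. Ng, Group cohomology and gauge equivalence of
some twisted quantum doubles, {\it Trans. Amer. Math. Soc.} {\bf 353} (2001).
\bibitem[Mc]{Mc} R. McRae, Twisted modules and $G$-equivariantization in logarithmic
conformal field theory, {\it Comm. Math. Phys.} {\bf 383} (2021).
\bibitem[Mo]{Mo} S. M\"oller, A cyclic orbifold theory for holomorphic vertex operator
algebras and applications, arXiv:1611.09843.
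\bibitem[R]{R} A. Riesen, Associated varieties of finite-group orbifolds,
arXiv:2611.03611.
\bibitem[SY]{SY} A. N. Schellekens and S. Yankielowicz, Extended chiral algebras and
modular invariant partition functions, {\it Nucl. Phys.} {\bf B327} (1989).
\bibitem[T]{T} D. Tan, Differential equations for twisted intertwining operators in
abelian orbifold conformal field theory, arXiv:2611.16391.
\bibitem[X]{X} X. Xu, Intertwining operators for twisted modules of a colored vertex
operator superalgebra, {\it J. Algebra} {\bf 175} (1995).
\end{thebibliography}
\end{document}
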